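# Exact localized eigenstates in quantum spin glasses on the Bethe lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the $\pm J$ transverse-field Ising spin glass on a regular random graph of large fixed degree has exponentially many localized eigenstates. The transverse field is small but independent of the system size, and degeneracies are lifted by a longitudinal field that may be exponentially weak. Each of these eigenstates is confined to a small ball in configuration space, and a product state prepared at the centre of the ball stays inside it forever. The states occur in an explicit window of energy densities that extends to both sides of the classical glass transition. The result also holds for the Sherrington–Kirkpatrick model.

## 1. Introduction

A large isolated quantum system is normally expected to act as its own heat bath. The eigenstate thermalization hypothesis (ETH) expresses this by requiring that eigenstates of nearby energy look alike to few-body observables [1]. Quenched disorder can defeat thermalization through many-body localization (MBL) [2]. Spin glasses are a natural place to look for this effect, and it matters in applications, since localization has been argued to obstruct adiabatic quantum optimization [3].

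For spin glasses with two-body couplings the evidence has been perturbative or numerical. Baldwin et al. [4] used the forward approximation to argue that extensive barriers confine the eigenstates of $p$-spin models to clusters. Mossi and Scardicchio [5] applied the same approximation to the $\pm J$ model on 3-regular random graphs with up to 26 spins. They found a localized region at small transverse field, apparently contained in the glassy phase. Exact diagonalization of the Sherrington–Kirkpatrick (SK) model similarly suggests a non-ergodic glass and a thermal paramagnet [6].

The closest rigorous result is due to Yin, Nandkishore and Lucas [7]. They prove eigenstate localization for perturbed parity-check codes, whose Hamiltonians have extensive barriers built in. A two-body spin glass has no such built-in structure. Sellke [8] observed that the classical SK model nevertheless has extensive barriers around *gapped* configurations, in which every spin flip has a cost bounded away from zero. The existence of these configurations was obtained in [9, 10] under hypotheses that were checked by computer.

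In this work we prove localization for the Hamiltonian of [5] on graphs of large fixed degree $d$. For every $\epsilon$ between $-1/\sqrt\pi$ and $-1/\sqrt{2\pi}$, and every $\Gamma$ below a constant times $\sqrt d$, we find roughly $e^{(1/\pi-\epsilon^2)N}$ eigenstates of energy $\epsilon\sqrt d\,N$ localized in disjoint Hamming balls. The precise statement is Theorem 3. The proof uses neither the forward approximation nor any numerical input. Its classical part rests on a second-moment inequality that we establish in closed form. Its quantum part adapts the mechanism of [7], in which tunnelling amplitudes fall below the detuning of the levels.

The theorem has two limitations. It does not reach $d=3$, and the eigenstates it produces are a vanishing fraction of the spectrum.

## 2. Thermodynamics

We consider $N$ spins on a $d$-regular graph $\mathcal G$, with Hamiltonian

$$
H=H_0-\sum_i h_i\sigma_i^z-\Gamma\sum_i\sigma_i^x,\qquad H_0=-\sum_{\langle i,j\rangle}J_{ij}\sigma_i^z\sigma_j^z. \tag{1}
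$$

The $J_{ij}=\pm1$ are independent fair signs. The $h_i$ are independent and uniform in $(-h,h)$, with

$$
2^{-N}\le h\le N^{-1/2}. \tag{2}
$$

A field of this kind is also added in [5] to split degeneracies. Its total energy is at most $\sqrt N$, so it does not affect the free energy density. We write $H_0(x)$ for the energy of a configuration $x\in\{\pm1\}^N$ and $\operatorname{dist}$ for the Hamming distance.

The graph enters only through its degree and through

$$
\mu=\frac1d\Big\|\mathsf A-\frac dN\mathbf 1\mathbf 1^T\Big\|,
$$

where $\mathsf A$ is the adjacency matrix. By Friedman's theorem [11], a uniformly random graph of fixed degree $d\ge3$ has $\mu\le(2\sqrt{d-1}+1)/d$ with probability tending to one. These graphs are the finite-size version of the Bethe lattice. The complete graph, which gives the $\pm J$ SK model, has $\mu=1/(N-1)$.

We measure energy densities as $\epsilon=E/(\sqrt d\,N)$. At $\Gamma=0$ the paramagnet has energy $-(d/2)\tanh(1/T)$ per spin, and the glass transition occurs at $\tanh(1/T_c)=1/\sqrt{d-1}$ [12]. The critical energy density therefore tends to $-1/2$ at large $d$. We use this fact only to interpret the result. We will work in the window

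$$
I=\Big(-\frac1{\sqrt\pi},-\frac1{\sqrt{2\pi}}\Big)\approx(-0.564,-0.399),
$$

which contains $-1/2$. On this window the function

$$
\Sigma(\epsilon)=\frac1\pi-\epsilon^2
$$

is positive.

Throughout, $N$ is large, and constants do not depend on $N$ or $d$. The binary entropy, in natural units, is denoted by $S(\cdot)$.

## 3. Traps at zero transverse field

Call a configuration $a$ an *$(r,b)$-trap* if

$$
H_0(y)\ge H_0(a)+b\sqrt d\,N\quad\text{whenever}\quad rN/2\le\operatorname{dist}(a,y)\le rN. \tag{3}
$$

**Proposition 1.** *Fix $\epsilon\in I$ and $0<\delta<\Sigma(\epsilon)$. There are positive constants $d_0,\mu_0,b,c$ and $r<\min(\delta,1/10)$ with the following property. If $d\ge d_0$ and $\mu\le\mu_0$, then with probability at least $1-e^{-cN}$ there is a set $\mathcal T$ of at least $e^{(\Sigma(\epsilon)-\delta)N}$ $(r,b)$-traps such that*

$$
|H_0(a)-\epsilon\sqrt d\,N|\le2d,\qquad \operatorname{dist}(a,\pm a')>3rN
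$$

*for all distinct $a,a'\in\mathcal T$.*

We first count gapped configurations in the Gaussian SK model, and then transfer their barriers to $\mathcal G$.

### 3.1 Gapped states in the fully connected model

Let $W$ be a symmetric matrix with independent centred Gaussian entries, of variance $1/N$ above the diagonal and $2/N$ on it. Define the energy and the local fields by

$$
\mathcal E(x)=-\tfrac12x^TWx,\qquad f_i(x)=x_i(Wx)_i .
$$

Put $m=\sqrt{2/\pi}$ and $\lambda=2|\epsilon|-m$. The condition $\epsilon\in I$ is equivalent to

$$
0<\lambda<(\sqrt2-1)m\approx0.330. \tag{4}
$$

We say that $x$ is *gapped* if

$$
f_i(x)\ge\lambda\ \text{ for all } i,\qquad \Big|\sum_if_i(x)-(m+\lambda)N\Big|\le\sqrt N .
$$

Such a configuration has $|\mathcal E(x)-\epsilon N|\le\sqrt N/2$.

**Lemma 2.** *The number $Y$ of gapped configurations satisfies $Y\ge e^{\Sigma(\epsilon)N-C\sqrt N}$ with probability at least $e^{-C\sqrt N}$.*

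First moments of this type go back to the study of metastable states [13]. Second moments, and the use of log-concavity to control them, appear in [9, 10, 14]. The point here is that, at the energy we have paired with $\lambda$, the second moment can be bounded by hand. For comparison, the largest possible gap found in [9, 10] is about $0.351$.

**First moment.** The vector $f(x)$ is centred Gaussian with covariance $\mathbb 1+\mathbf 1\mathbf 1^T/N$. Write $f_i=\lambda+u_i$ and let $s$ be the mean of the $u_i$. Relative to independent standard Gaussians, $u$ has density $2^{-1/2}e^{N\varphi(s)}$, where

$$
\varphi(s)=\frac{(s+\lambda)^2}4-\lambda s-\frac{\lambda^2}2=\frac{s^2}4-\frac{\lambda s}2-\frac{\lambda^2}4 .
$$

Independent standard Gaussians are all positive with probability $2^{-N}$. Given this, their mean is within $N^{-1/2}$ of $m$ with probability bounded below, by the central limit theorem. Since $\varphi(m)=\Sigma(\epsilon)$, which we abbreviate to $\Sigma$, we obtain

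$$
\mathbb EY=e^{\Sigma N+O(\sqrt N)}. \tag{5}
$$

**Pairs of configurations.** Let $x,x'$ agree on a set $A$ of $\alpha N$ sites and differ on the set $B$ of the remaining $\alpha'N$ sites. Their overlap is $q=\alpha-\alpha'$. Reversing $x'$ does not change its local fields, so we may take $q\ge0$.

Choose $\alpha_0\in(0,1/2)$ with $S(\alpha_0)<\Sigma/2$. The pairs with $\alpha'<\alpha_0$ contribute at most $2e^{NS(\alpha_0)}\mathbb EY\le(\mathbb EY)^2$ to $\mathbb EY^2$. Assume from now on that $\alpha'\ge\alpha_0$, and set

$$
u_i=\tfrac12\big(f_i(x)+f_i(x')\big)-\lambda,\qquad v_i=\tfrac12\big(f_i(x)-f_i(x')\big).
$$

If both configurations are gapped, then

$$
u_i\ge|v_i|\ \text{ for all } i,\qquad \Big|\sum_iu_i-mN\Big|\le\sqrt N,\qquad \Big|\sum_iv_i\Big|\le\sqrt N. \tag{6}
$$

By a gauge transformation take $x=\mathbf 1$. Then $u_i+\lambda$ is the sum of $W_{ij}$ over the block containing $i$, and $v_i$ is the sum over the other block. In particular $u|_A$, $u|_B$ and $v$ are independent.

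We compare them with a reference law $\mathbb P_0$ under which all the $u_i,v_i$ are independent centred Gaussians. Under $\mathbb P_0$ the variances of $(u_i,v_i)$ are $(\alpha,\alpha')$ on $A$ and $(\alpha',\alpha)$ on $B$. The true covariance of $u|_A$ is $\alpha\mathbb 1+\mathbf 1\mathbf 1^T/N$, and similarly on $B$. As in the first moment, $u$ therefore has density $\frac12e^{N[\varphi(s)+\varphi(s')]}$ relative to $\mathbb P_0$, where $s,s'$ are its means on $A,B$. Both means are bounded on the event (6).

The law of $v$ differs from $\mathbb P_0$ in one respect. Its two block sums, each of variance $\alpha\alpha'N$, are equal instead of independent. To remove this singularity, let $\omega$ be independent and uniform in $[-1,1]$, and for $i\in B$ replace

$$
v_i\to v_i+\omega/|B|,\qquad u_i\to u_i+1/|B| .
$$

This preserves $u_i\ge|v_i|$ and changes the density of $u$ by a bounded factor. On the event (6) the block sums of $v$ are $O(\sqrt N)$, so the new $v$ has density at most $C\sqrt N$ relative to $\mathbb P_0$ there. Consequently

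$$
\mathbb P(x,x'\text{ gapped})\le C\sqrt N\;\mathbb E_0\Big[e^{N[\varphi(s)+\varphi(s')]};\ u_i\ge|v_i|\ \forall i,\ |\alpha s+\alpha's'-m|\le\tfrac2{\sqrt N}\Big]. \tag{7}
$$

Under $\mathbb P_0$ the variables $u_i\pm v_i$ are standard Gaussians, with correlation $q$ on $A$ and $-q$ on $B$. For standard Gaussians $X_1,X_2$ with correlation $\rho$ one has

$$
\mathbb P(X_1,X_2>0)=\frac14+\frac{\arcsin\rho}{2\pi},\qquad \mathbb E[X_1;X_1,X_2>0]=\frac{1+\rho}{2\sqrt{2\pi}} .
$$

Put $g=(2/\pi)\arcsin q$. The wedge $u_i\ge|v_i|$ then has probability $(1+g)/4$ on $A$ and $(1-g)/4$ on $B$. The conditional means of $u_i$ are, respectively,

$$
s_0=m\frac{1+q}{1+g},\qquad s_0'=m\frac{1-q}{1-g}.
$$

The Brascamp–Lieb inequality [15] implies that restricting a Gaussian measure to a convex set cannot increase the variance of a linear function. The wedge is convex, and an exponential tilt only shifts the underlying Gaussian. So for $i\in A$ the conditional variance of $u_i$ is at most $\alpha$ under every tilt, and

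$$
\mathbb E_0\big[e^{t(u_i-s_0)}\,\big|\,u_i\ge|v_i|\big]\le e^{\alpha t^2/2}.
$$

Conditionally on all the wedges, it follows that $|s-s_0|\ge t$ has probability at most $2e^{-Nt^2/2}$. The same bound holds, independently, for $s'-s_0'$.

Cover the allowed range of $(s,s')$ in (7) by $O(N)$ squares of side $N^{-1/2}$. This gives

$$
\mathbb P(x,x'\text{ gapped})\le e^{N\Psi+O(\sqrt N)}\Big(\frac{1+g}4\Big)^{\alpha N}\Big(\frac{1-g}4\Big)^{\alpha'N}, \tag{8}
$$

where

$$
\Psi=\max_{\alpha s+\alpha's'=m}\Big\{\varphi(s)+\varphi(s')-\tfrac12(s-s_0)^2-\tfrac12(s'-s_0')^2\Big\}.
$$

**The inequality $\Psi\le2\Sigma$.** Parametrize the constraint by $s=m+\alpha'w$ and $s'=m-\alpha w$, and put

$$
p=s_0-m,\qquad p'=m-s_0',\qquad \kappa=\alpha'p+\alpha p' .
$$

Using $\alpha^2+\alpha'^2=(1+q^2)/2$, the expression in braces becomes

$$
2\Sigma-\frac{1+q^2}8w^2+\Big(\kappa-\frac{(m-\lambda)q}2\Big)w-\frac{p^2+p'^2}2 .
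$$

The Cauchy–Schwarz inequality gives $(p^2+p'^2)/2\ge\kappa^2/(1+q^2)$. Maximizing over $w$, we find

$$
\Psi-2\Sigma\le\frac{2\big(\kappa-(m-\lambda)q/2\big)^2-\kappa^2}{1+q^2}.
$$

It therefore suffices to show that

$$
\Big(1-\frac1{\sqrt2}\Big)\kappa\le\frac{(m-\lambda)q}2\le\Big(1+\frac1{\sqrt2}\Big)\kappa. \tag{9}
$$

Substituting $s_0$ and $s_0'$ gives

$$
\kappa=m\frac{(q-g)(1+qg)}{1-g^2}=m\Big[q-g\frac{1-q^2}{1-g^2}\Big].
$$

Let $\theta=\pi g/2$, so that $q=\sin\theta$. We have $\tan\theta\ge\theta$, and the product formula for the cosine gives $\cos\theta\le1-g^2$. Hence

$$
\frac q{1-q^2}=\frac{\tan\theta}{\cos\theta}\ge\frac\pi2\,\frac g{1-g^2},
$$

which implies

$$
(1-2/\pi)\,mq\le\kappa\le mq .
$$

The left inequality in (9) now follows from $\lambda\le(\sqrt2-1)m$. The right one follows from $\lambda\ge0$ and $(1+1/\sqrt2)(1-2/\pi)>0.62>1/2$.

**Summing over pairs.** There are $2^N\binom N{\alpha N}$ pairs with a given $\alpha$. Moreover

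$$
\binom N{\alpha N}\Big(\frac{1+g}2\Big)^{\alpha N}\Big(\frac{1-g}2\Big)^{\alpha'N}\le1,
$$

because the left side is a binomial probability. Thus (8) gives $\mathbb EY^2\le e^{2\Sigma N+O(\sqrt N)}$. Together with (5), the Paley–Zygmund inequality proves Lemma 2. ∎

### 3.2 From the complete graph to the Bethe lattice

We now prove Proposition 1. Choose $r<\min(\delta,1/10)$ so small that

$$
2r\ln(e/r)\le\lambda^2/32,\qquad S(4r)\le\delta/4 .
$$

Then choose $0<\eta\le\min(\lambda r/40,\delta/10)$ such that $\epsilon'=\epsilon-\eta$ lies in $I$. We apply Lemma 2 at $\epsilon'$. The corresponding gap is $\lambda+2\eta\ge\lambda$, and $\Sigma(\epsilon')\ge\Sigma(\epsilon)-2\eta$.

**Barriers in the Gaussian model.** This step follows Sellke [8]. If $\operatorname{dist}(x,y)=k$, write $y=x-2z$, where $z\in\{0,\pm1\}^N$ has $k$ nonzero entries. Then

$$
\mathcal E(y)-\mathcal E(x)=2\sum_{i:\,z_i\ne0}f_i(x)-2z^TWz .
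$$

The variable $z^TWz$ has variance $2k^2/N$, so it exceeds $\lambda k/2$ with probability at most $e^{-\lambda^2N/16}$. For each $1\le k\le2rN$ there are at most $(2eN/k)^k\le e^{\lambda^2N/32}$ vectors $z$. Outside an event of probability $Ne^{-\lambda^2N/32}$, every gapped $x$ therefore satisfies

$$
\mathcal E(y)-\mathcal E(x)\ge\lambda\operatorname{dist}(x,y)\quad\text{for }\operatorname{dist}(x,y)\le2rN. \tag{10}
$$

This exceptional probability is much smaller than the $e^{-C\sqrt N}$ of Lemma 2.

**A smooth count.** Let $X$ be any real function on $\{\pm1\}^N$. To each configuration $x$ associate the following affine forms $\ell$ in $X$:

$$
\pm\big(X(x)-\epsilon'N\big),\qquad \lambda\operatorname{dist}(x,y)-X(y)+X(x)\quad\text{for }\operatorname{dist}(x,y)\le2rN .
$$

Call their maximum the *defect* $\mathcal D_x\ge0$, and define

$$
U_x=\eta^2\ln\sum_\ell e^{\ell(X)/\eta^2},\qquad F(X)=\ln\sum_xe^{-U_x/\eta}.
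$$

There are at most $e^N$ forms, so $\mathcal D_x\le U_x\le\mathcal D_x+\eta^2N$.

The derivatives of a function $\ln\sum_je^{t_j}$ are cumulants of a probability distribution. The absolute values of its partial derivatives of order one, two and three sum to at most $1$, $2$ and $6$, respectively. The linear coefficients of each $\ell$ have absolute sum at most $2$. The chain rule therefore gives a constant $C_\eta$, independent of $N$, such that

$$
\sum_{x_1,\dots,x_k}\Big|\frac{\partial^kF}{\partial X(x_1)\cdots\partial X(x_k)}\Big|\le C_\eta,\qquad k=1,2,3. \tag{11}
$$

For $X=\mathcal E$, a gapped configuration obeying (10) has defect at most $\sqrt N/2$. By Lemma 2,

$$
F(\mathcal E)\ge(\Sigma(\epsilon')-\eta)N-O(\sqrt N)
$$

with probability at least $e^{-O(\sqrt N)}$.

We improve this probability by concentration, as in [16]. By (11), $F(\mathcal E)$ is an $O(\sqrt N)$-Lipschitz function of independent standard Gaussians. It deviates from its mean by $\eta N/2$ with probability at most $e^{-cN}$. The two estimates are compatible only if

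$$
\mathbb EF(\mathcal E)\ge(\Sigma(\epsilon')-2\eta)N .
$$

**Changing the graph and the couplings.** The comparison with the SK model is in the spirit of [17]. Let $X_J=H_0/\sqrt d$, and let $X_G$ be the same function with standard Gaussian couplings on $\mathcal G$.

With $n_i=x_iy_i$, the covariance of $X_G(x)$ and $X_G(y)$ is $n^T\mathsf An/(2d)$. That of $\mathcal E(x)$ and $\mathcal E(y)$ is $(\mathbf 1^Tn)^2/(2N)$. They differ by at most $\mu N/2$. Along the interpolation $\sqrt t\,X_G+\sqrt{1-t}\,\mathcal E$, Gaussian integration by parts and (11) give

$$
|\mathbb EF(X_G)-\mathbb EF(\mathcal E)|\le C_\eta\,\mu N/4 .
$$

Next replace the Gaussian couplings by signs, one at a time, following Lindeberg's method. The first two moments agree, and the third derivative of $F$ with respect to a coupling is at most $C_\eta d^{-3/2}$. There are $dN/2$ edges, so

$$
|\mathbb EF(X_J)-\mathbb EF(X_G)|\le CC_\eta N/\sqrt d .
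$$

Choose $d_0$ and $\mu_0$ so that the two errors sum to at most $\eta N$.

Changing one sign changes $F(X_J)$ by at most $2C_\eta/\sqrt d$. By the bounded-differences inequality, with probability at least $1-e^{-cN}$,

$$
F(X_J)\ge(\Sigma(\epsilon')-4\eta)N\ge(\Sigma(\epsilon)-6\eta)N .
$$

Configurations with defect above $\eta N$ contribute at most $2^Ne^{-N}\le1$ to $e^F$, and every other configuration contributes at most $1$. Hence at least $e^{(\Sigma(\epsilon)-6\eta)N}-1$ configurations have defect at most $\eta N$.

Select among them greedily, discarding at each step those within distance $4rN$ of the chosen configuration or of its reverse. Each step discards at most $2e^{NS(4r)}$ configurations. Since $6\eta+S(4r)<\delta$, we select at least $e^{(\Sigma(\epsilon)-\delta)N}$ of them.

**Fixing the energy.** Each selected $x$ has $X_J(x)\le\epsilon N$ and

$$
X_J(y)\ge(\epsilon-3\eta)N+\lambda\operatorname{dist}(x,y)\quad\text{for }\operatorname{dist}(x,y)\le2rN. \tag{12}
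$$

Starting from $x$, flip distinct spins one at a time, and let $a$ be the first configuration with $X_J(a)\ge\epsilon N$. By (12), $\operatorname{dist}(x,a)\le\lceil3\eta N/\lambda\rceil\le rN/10$. A single flip changes $H_0$ by at most $2d$, so $|H_0(a)-\epsilon\sqrt d\,N|\le2d$.

If $rN/2\le\operatorname{dist}(a,y)\le rN$, then $0.4rN\le\operatorname{dist}(x,y)\le1.1rN$. Equation (12) gives

$$
X_J(y)-X_J(a)\ge(0.4\lambda r-3\eta)N-2\sqrt d\ge\lambda rN/4 .
$$

Thus $a$ is a trap with $b=\lambda r/4$. Distinct traps satisfy $\operatorname{dist}(a,\pm a')>3.8rN$. This proves Proposition 1. ∎

## 4. Many-body localization at small transverse field

### 4.1 Localization beyond the forward approximation

Let $Q_a$ project onto the configurations at distance greater than $rN$ from $a$. We call a normalized state $\psi$ *localized at $a$* if $\|Q_a\psi\|$ is exponentially small in $N$. This is the notion used in [7], and it corresponds to the non-ergodic clusters of [4]. It bounds the total weight outside the ball, which a bound on individual amplitudes need not do.

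**Theorem 3.** *Fix $\epsilon\in I$ and $0<\delta<\Sigma(\epsilon)$. There are positive constants $d_0,\mu_0,c,\gamma_*$ and $r<\delta$ such that the following holds. Let $d\ge d_0$, let $\mu\le\mu_0$, and let $h$ satisfy (2). For $0<\Gamma\le\Gamma_*=\gamma_*\sqrt d$, define*

$$
\xi^{-1}=1+c\ln(\Gamma_*/\Gamma).
$$

*With probability at least $1-e^{-cN}$ over the couplings and fields, there are at least $e^{(\Sigma(\epsilon)-\delta)N}$ configurations $a$, each at distance greater than $3rN$ from the others and from their reverses, with these properties.*

*(i) $H$ has a normalized eigenstate $\psi_a$, of energy $E_a$, such that*

$$
|E_a-\epsilon\sqrt d\,N|\le5\sqrt{dN},\qquad \|Q_a\psi_a\|\le e^{-N/\xi}.
$$

*(ii) The product state $|a\rangle$ remains localized at all times:*

$$
\sup_{t\in\mathbb R}\|Q_ae^{-iHt}|a\rangle\|\le e^{-N/\xi}.
$$

*(iii) If the longitudinal field is set to zero, then $\|Q_ae^{-iHt}|a\rangle\|\le|t|\,e^{-N/\xi}$.*

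By Section 2, the hypotheses on the graph hold with probability tending to one for a regular random graph of any sufficiently large fixed degree. They also hold for the complete graph.

### 4.2 Tunnelling and resonances

Take $\mathcal T$, $r$ and $b$ from Proposition 1. We need one further property of the couplings. The difference $H_0(x)-H_0(y)$ is a sum of at most $d\operatorname{dist}(x,y)$ independent terms $\pm2$. By Hoeffding's inequality and a union bound, with probability at least $1-2(4/e^2)^N$,

$$
|H_0(x)-H_0(y)|\le4\sqrt{dN\operatorname{dist}(x,y)}\quad\text{for all }x,y. \tag{13}
$$

Fix such couplings and a trap $a$. Let $\Pi_n$ project onto the configurations at distance exactly $n$ from $a$, and put

$$
R=\lfloor3rN/4\rfloor,\qquad P=\sum_{n\le R}\Pi_n,\qquad \bar P=1-P .
$$

Note that $Q_a\le\bar P$. The diagonal part $D$ of $H$ differs from $H_0$ by at most $\sqrt N\le b\sqrt d\,N/8$.

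**Tunnelling.** Let $\psi$ be any normalized eigenstate, with energy $E$, and put $w_n=\|\Pi_n\psi\|$ and $w_{-1}=0$. The eigenvalue equation gives

$$
\Pi_n(D-E)\psi=\Gamma\,\Pi_n\Big(\sum_i\sigma_i^x\Big)(\Pi_{n-1}+\Pi_{n+1})\psi .
$$

If $|D-E|\ge b\sqrt d\,N/4$ throughout the $n$-th shell, it follows that

$$
w_n\le\zeta\max(w_{n-1},w_{n+1}),\qquad \zeta=\frac{4\sqrt2\,\Gamma}{b\sqrt d}. \tag{14}
$$

Let $c_1=\min(r/5,b^2/1024)$. Choose $\gamma_*\le1$ so that $(4\sqrt2\gamma_*/b)^{c_1}\le1/400$. Then $\zeta<1$ and

$$
\zeta^{c_1N}\le400^{-N}(\Gamma/\Gamma_*)^{c_1N}. \tag{15}
$$

There are two cases.

Suppose first that $E>H_0(a)+b\sqrt d\,N/2$. On the shells $n\le b^2N/1024$, Eq. (13) gives $H_0\le H_0(a)+b\sqrt d\,N/8$. So (14) holds on all of them, and iterating outwards from $n=0$ yields

$$
|\langle a|\psi\rangle|=w_0\le\zeta^{c_1N}. \tag{16}
$$

Suppose instead that $E\le H_0(a)+b\sqrt d\,N/2$. By (3), Eq. (14) holds for $rN/2\le n\le rN$. Iterating from the middle of this range yields

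$$
w_R,\ w_{R+1}\le\zeta^{c_1N}. \tag{17}
$$

**Resonances.** A state satisfying (17) could still have weight on both sides of the barrier. To exclude this, we separate the spectrum of the inner block $PHP$ from that of the outer block $\bar PH\bar P$, each acting on its own subspace. Let $\Delta$ be the distance between the two spectra. We need no information about the states outside the ball.

Shifting the fields by $h_i\to h_i+\tau a_i$ adds $\tau(2\operatorname{dist}(a,\cdot)-N)$ to the Hamiltonian. By the min–max principle, each ordered inner eigenvalue changes with slope at most $2R-N$. Each ordered outer eigenvalue changes with slope at least $2R+2-N$. The difference of a given outer and a given inner eigenvalue therefore increases with slope at least $2$. It has modulus below $\Delta_0$ on a set of $\tau$ of length at most $\Delta_0$.

Every line in the direction $a$ enters the cube $(-h,h)^N$ through one of $N$ faces. Integrating over these faces, the probability that the given pair is closer than $\Delta_0$ is at most $N\Delta_0/(2h)$.

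Take $\Delta_0=16^{-N}h$, and sum over at most $4^N$ pairs of eigenvalues and $2^N$ centres. With probability at least $1-N2^{-N}$, all centres then satisfy

$$
\Delta\ge16^{-N}h\ge32^{-N}. \tag{18}
$$

**Localization.** The two blocks are coupled only through the shells $R$ and $R+1$, so

$$
\|(PHP-E)P\psi\|\le\Gamma Nw_{R+1},\qquad \|(\bar PH\bar P-E)\bar P\psi\|\le\Gamma Nw_R .
$$

The energy $E$ is at distance at least $\Delta/2$ from one of the two spectra. In the second case above, (17), (18) and $\Gamma\le\sqrt N$ therefore give

$$
\min\big(\|P\psi\|,\|\bar P\psi\|\big)\le2N^{3/2}32^N\zeta^{c_1N}. \tag{19}
$$

The product $|\langle a|\psi\rangle|\,\|Q_a\psi\|$ is at most this minimum. In the first case it is bounded directly by (16). Use (15), note that $128e<400$, and take $c\le c_1$. We conclude that **every** eigenstate satisfies

$$
|\langle a|\psi\rangle|\;\|Q_a\psi\|\le4^{-N}e^{-N/\xi}. \tag{20}
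$$

Part (ii) follows by expanding $|a\rangle$ in an orthonormal eigenbasis and summing (20) over its $2^N$ elements.

For part (i), the energy distribution of $|a\rangle$ has mean $D(a)$ and variance $\Gamma^2N$. By Chebyshev's inequality, at least three quarters of its weight lies within $2\Gamma\sqrt N$ of $D(a)$. Some basis eigenstate $\psi_a$ in this window thus has

$$
|\langle a|\psi_a\rangle|^2\ge\tfrac34\,2^{-N},
$$

and (20) gives $\|Q_a\psi_a\|\le e^{-N/\xi}$. Its energy satisfies

$$
|E_a-\epsilon\sqrt d\,N|\le2d+\sqrt N+2\Gamma\sqrt N\le5\sqrt{dN}.
$$

For part (iii), observe that (16) and (17) also hold at $h=0$. Every eigenstate then has $w_0w_R\le\zeta^{c_1N}$, and so

$$
\|\Pi_Re^{-iHt}|a\rangle\|\le2^N\zeta^{c_1N}\quad\text{for all }t .
$$

Duhamel's formula for the outer block gives

$$
\|\bar Pe^{-iHt}|a\rangle\|\le|t|\,\Gamma N\,2^N\zeta^{c_1N}\le|t|\,e^{-N/\xi}.
$$

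Decreasing $c$ to absorb the three exceptional probabilities completes the proof of Theorem 3. ∎

### 4.3 Properties of the localized states

**Decay of the wavefunction.** For $\operatorname{dist}(a,x)>rN$, part (i) gives the envelope $|\psi_a(x)|\le e^{-\operatorname{dist}(a,x)/\xi}$. The quantity that [5] estimates in the forward approximation is the amplitude on the reversed configuration. For these exact eigenstates it obeys

$$
\frac1N\ln|\psi_a(-a)|\le-1+c\ln(\Gamma/\Gamma_*).
$$

This bound is logarithmic in $\Gamma$, like the forward approximation. It lies below the value $-\frac12\ln2$ of a uniformly spread state.

**Failure of ETH.** The states $\psi_a$ are distinct, since they live in disjoint balls. Their energies lie in an interval of length $10\sqrt{dN}$, so two of them, $\psi_a$ and $\psi_{a'}$, are exponentially close in energy. Consider the two-body observable

$$
O=\Big(\frac1N\sum_ia_i\sigma_i^z\Big)^2 .
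$$

Its expectation is at least $(1-2r)^2-o(1)$ in $\psi_a$ and at most $(1-4r)^2+o(1)$ in $\psi_{a'}$. Hence ETH, as a statement about all eigenstates, fails at energy density $\epsilon$. Since $O$ is even under global spin reversal, the failure is not explained by the breaking of that symmetry.

**The size of the ball.** At fixed degree and fixed $\Gamma>0$, a radius proportional to $N$ is unavoidable. This holds for every degree, including $d=3$. Let $\Lambda_i=h_i+\sum_jJ_{ij}\sigma_j^z$, the sum running over the neighbours of $i$. In any eigenstate $\langle[H,\sigma_i^y]\rangle=0$, which reads

$$
\Gamma\langle\sigma_i^z\rangle=\langle\Lambda_i\sigma_i^x\rangle .
$$

If $p_i$ is the probability that spin $i$ differs from $a_i$, the Cauchy–Schwarz inequality gives $\Gamma|1-2p_i|\le2(d+h)\sqrt{p_i}$. Therefore

$$
p_i\ge\min\Big\{\frac14,\frac{\Gamma^2}{16(d+h)^2}\Big\},
$$

and the mean distance of an eigenstate from any configuration is extensive.

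## 5. Conclusion

We have shown that the transverse-field $\pm J$ spin glass on a regular random graph of large degree has localized eigenstates, and retains memory of suitable initial conditions for infinite time. Both statements hold at a transverse field that stays fixed as $N\to\infty$. The bound $\Gamma_*$ grows as $\sqrt d$, so the effect survives in the SK model. It also occurs for $-1/2<\epsilon<-1/\sqrt{2\pi}$, which at large degree is on the paramagnetic side of the classical transition.

The theorem does not establish a mobility edge. The states we construct are exponentially numerous but also exponentially rare, and typical eigenstates at the same energy may well be thermal. Our result is therefore compatible with the numerical phase diagrams of [5, 6], which concern typical states. It says nothing about the gap above the ground state, and we have made no attempt to optimize $d_0$ or $\gamma_*$.

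Section 4.2 uses only the barrier (3) and the bound (13), and the latter holds at every degree. Extending the theorem to $d=3$, or to energies near the ground state, is thus reduced to the classical problem of finding extensive barriers there.

## Data accessibility

This work involves no numerical data.
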